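# A sharp finiteness theorem for ergodic measures of the infinite classical groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov proved that an ergodic unitarily invariant measure on infinite Hermitian or complex matrices is finite if, for some $m$, every bounded set of $m\times m$ corners has finite measure. We prove that, for a $\sigma$-finite measure, one Borel cylinder set of finite positive measure suffices, and that this is optimal. The result follows from a sharp inequality valid for every measure-preserving action of $O(\infty)$, $U(\infty)$, $Sp(\infty)$ and their finite products. It therefore covers all ten classical series of matrix spaces, tuples of matrices, and tensors of any order. We extend it to quasi-invariant measures. In particular, every nonsingular near action of the full orthogonal, unitary or symplectic group of a separable Hilbert space preserves an equivalent probability measure.

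## 1. Introduction

### 1.1. Previous results

Let $H$ be the space of infinite Hermitian matrices, on which $U(\infty)=\bigcup_n U(n)$ acts by conjugation. Its ergodic probability measures were classified by Pickrell [P] and, by another method, by Olshanski and Vershik [OV]. Borodin and Olshanski [BO] constructed natural infinite invariant measures on $H$. The following theorem shows that their ergodic components are finite.

**Theorem (Bufetov [B1]).** *Let $\nu$ be an ergodic $U(\infty)$-invariant Borel measure on $H$. Suppose that for some $m$*
$$\nu\{h:\ \max_{i,j\le m}|h_{ij}|\le R\}<\infty\quad\text{for every }R>0. \tag{1}$$
*Then $\nu$ is finite. The same holds for $U(\infty)\times U(\infty)$ acting on all infinite complex matrices.*

The proof uses the classification of ergodic probability measures and the asymptotics of orbital measures on these two spaces. It is stated in [B1] that similar results are expected for all ten classical series. Later work computed the decomposition of particular infinite measures (see, for example, [Q]). I know of no improvement of the finiteness theorem itself.

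A related line of work concerns nonsingular actions of Polish groups.

- Nessonov [Nes] proved that every nonsingular action of the full symmetric group preserves an equivalent $\sigma$-finite measure. Neretin [Ner, §3] raised the question of extending this to other large groups. Tsankov [T2] did so for non-Archimedean Roelcke precompact groups. These are totally disconnected, so the classical groups are not covered.
- Shimomura [S] treated quasi-invariant measures for one particular action of $O(\ell^2)$, the action on the algebraic dual of $\ell^2$.
- Avraham-Re'em and Peterzil [AP], extending work of Glasner, Tsirelson and Weiss [GTW], proved for many groups, including $O(\ell^2)$ and $U(\ell^2)$, that quasi-invariant measures of *pointwise Borel* actions are carried by the fixed points. This does not cover actions defined modulo null sets, of which these groups have many, such as the Gaussian action.

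### 1.2. Setting

Fix $\mathbb F_1,\dots,\mathbb F_k\in\{\mathbb R,\mathbb C,\mathbb H\}$. Write $U(n,\mathbb F)$ for $O(n)$, $U(n)$ or $Sp(n)$ according to $\mathbb F$, and put
$$G(n)=\prod_{j=1}^k U(n,\mathbb F_j),\qquad G=\bigcup_n G(n).$$
For $m\ge1$, let $K_m\subset G$ consist of the elements all of whose components fix the basis vectors $e_1,\dots,e_m$. Given $m$, let $r_\theta\in G(2m)$ be the element with all components equal to
$$\begin{pmatrix}\cos\theta\, I_m&-\sin\theta\, I_m\\ \sin\theta\, I_m&\cos\theta\, I_m\end{pmatrix}.$$

All measurable spaces are standard Borel. A *near action* of $G$ on a $\sigma$-finite measure space $(X,\mu)$ is a homomorphism from $G$ to the group of nonsingular automorphisms modulo null sets, such that the representation
$$\pi(g)f=\Big(\frac{dg_*\mu}{d\mu}\Big)^{1/2} f\circ g^{-1}$$
on real $L^2(\mu)$ is strongly continuous on each $G(n)$. Every Borel action with a quasi-invariant $\sigma$-finite measure is a near action [BHV, §A.6].

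For near actions, invariance of sets is understood modulo null sets. The measure is *ergodic* if every invariant set is null or conull. For Borel actions this agrees with the definition by strictly invariant sets used in [B1]; see Lemma 1.

An *array space* is a Borel set $X\subset\mathbb R^I$, with $I$ countable, carrying a Borel action of $G$ for which every coordinate function is $K_m$-invariant for some $m$. We give it the product topology. A *cylinder* is a Borel subset of $X$ that depends on finitely many coordinates. Every cylinder is $K_m$-invariant for large $m$.

The matrix spaces of the ten classical series are array spaces:

| Matrices | Field | Action |
|---|---|---|
| all | $\mathbb R,\mathbb C,\mathbb H$ | $z\mapsto u_1zu_2^{-1}$ |
| Hermitian | $\mathbb R,\mathbb C,\mathbb H$ | $z\mapsto uzu^{-1}$ |
| skew-Hermitian | $\mathbb R,\mathbb H$ | $z\mapsto uzu^{-1}$ |
| symmetric; skew-symmetric | $\mathbb C$ | $z\mapsto uzu^{T}$ |

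So are the spaces of real or complex tensors of any order, and countable products of array spaces.

### 1.3. New results

Let $\Phi$ be the standard normal distribution function, and let $\zeta,\zeta'$ be independent standard normal variables. For $0\le t\le1$ put
$$\Lambda_\theta(t)=\mathbb P\big(\zeta\le\Phi^{-1}(t),\ \ \zeta\cos\theta+\zeta'\sin\theta\le\Phi^{-1}(t)\big).$$

**Theorem A.** *Let a near action of $G$ preserve a $\sigma$-finite measure $\nu$ on $X$. Let $A$ be a $K_m$-invariant set with $\nu(A)<\infty$. Let $a$ be the orthogonal projection of $1_A$ onto the $G$-invariant vectors of $L^2(\nu)$.*

1. *For $0<\theta\le\pi/2$,*
$$\nu(A\cap r_\theta A)\ \le\ \int\Lambda_\theta(a)\,d\nu\ \le\ \int a^{2/(1+\cos\theta)}\,d\nu, \tag{2}$$
*with equality throughout at $\theta=\pi/2$.*
2. *We have $\int a\,d\nu=\nu(A)$, and $a>0$ almost everywhere on $A$. In particular, up to a null set, $A$ is covered by countably many $G$-invariant sets of finite measure.*
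3. *If $\nu$ is ergodic and $\nu(A)>0$, then $\nu$ is finite. Moreover, for $0<\theta\le\pi/2$,*
$$\nu(X)\le\nu(A)\left(\frac{\nu(A)}{\nu(A\cap r_\theta A)}\right)^{\cot^2(\theta/2)}, \tag{3}$$
*with equality at $\theta=\pi/2$.*

The direct improvement of Bufetov's theorem is the following special case.

**Theorem B.** *Let $\nu\ne0$ be a $\sigma$-finite $G$-invariant measure on an array space $X$.*

1. *If $\nu$ is ergodic, then $\nu$ is finite if and only if some cylinder has finite positive measure. An infinite ergodic measure takes only the values $0$ and $\infty$ on cylinders and on open sets.*
2. *Suppose that countably many cylinders of finite measure cover $X$ up to a null set. (This holds, for example, if $\nu$ is locally finite.) Then $\nu=\int\eta\,d\tilde\nu(\eta)$ for a unique $\sigma$-finite measure $\tilde\nu$ on the set of ergodic invariant probability measures.*

Theorem B contains both theorems and both corollaries of the introduction of [B1], and proves their analogues for all ten series.

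It is also stronger on $H$ itself. Condition (1) asks for a Radon marginal, whereas part 1 asks for a single Borel set, with no topological condition. For an example in part 2, let $h$ be a matrix from the Gaussian unitary ensemble (GUE). The sum of the laws of $h/l$, $l\ge1$, violates (1) for every $m$. But it is finite on each of the cylinders $\{|h_{11}|>\varepsilon\}$, whose union is conull.

Next we drop invariance. For signed measures, $\|\cdot\|$ is the total variation norm, so mutually singular probability measures are at distance $2$.

**Theorem C.** *Consider a near action of $G$ on a probability space $(X,\mu)$.*

1. *Let $\lambda\ll\mu$ be a finite $K_m$-invariant measure. Then the Haar averages $\int_{G(n)}g_*\lambda\,dg$ converge in total variation to a finite $G$-invariant measure $\bar\lambda$, and $\lambda\ll\bar\lambda\ll\mu$.*
2. *(Zero–two law.) Suppose that $X$ is an array space and $\mu$ is ergodic. Put $\delta_m=\sup_{g\in K_m}\|g_*\mu-\mu\|$. If $\mu$ is equivalent to an invariant probability measure, then $\delta_m\to0$. Otherwise $\delta_m=2$ for every $m$.*

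Let $\bar G=\prod_jU(\ell^2(\mathbb F_j))$ be the product of the full unitary groups, with the strong operator topology. Near actions of $\bar G$ are defined as above, with $\pi$ strongly continuous on $\bar G$.

**Theorem D.** *Every near action of $\bar G$ on a nonzero $\sigma$-finite measure space preserves an equivalent probability measure.*

This is the analogue of the theorems of Nessonov and Tsankov for the classical groups. Its conclusion is stronger, since the invariant measure is finite.

Finally, the hypotheses and constants are optimal.

**Theorem E.**

1. *For every infinite set $S\subset\mathbb N$, there is an infinite, $\sigma$-finite, ergodic $U(\infty)$-invariant measure on $H$ that gives measure $1$ to a Borel set depending only on the entries $h_{ii}$, $i\in S$.*
2. *Theorem B(1) fails on $H$ without $\sigma$-finiteness. It also fails for the infinite symmetric group in place of $G$.*
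3. *The first inequality in (2) is attained for every $\theta$. The exponent in (3) cannot be lowered, even for ergodic probability measures on $H$.*

### 1.4. Idea of the proof

Suppose that $\nu$ is infinite and ergodic. Then a set $A$ of finite measure occupies a vanishing proportion of a typical $G(n)$-orbit as $n\to\infty$. If $A$ is $K_m$-invariant, its trace on an orbit is described by a set of orthonormal $m$-frames, and so, through Gram–Schmidt, by a subset of a Gaussian space. A small subset of a Gaussian space is almost entirely left under any fixed amount of noise. For large $n$, that noise acts on $A$ like the single rotation $r_\theta$. Hence $\nu(A\cap r_\theta A)=0$ for all small $\theta>0$, which forces $\nu(A)=0$.

Averaging over $G(n)$ is Vershik's ergodic method [V], also used in [OV, B1]. Ellis, Kindler, Lifshitz and Minzer [EKLM] used a Gram–Schmidt coupling to transfer Gaussian hypercontractivity to compact classical groups, for a different purpose. No classification of measures or representations is needed here.

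## 2. Preliminaries

We use two classical Gaussian inequalities. Let $Z,W$ be independent with the standard Gaussian law $\gamma$ on $\mathbb R^N$. For $0<\theta\le\pi/2$ put
$$Z'=Z\cos\theta+W\sin\theta,\qquad q=\frac2{1+\cos\theta}=1+\tan^2\frac\theta2\in(1,2].$$
Then for every $N$ and every Borel set $E\subset\mathbb R^N$,
$$\mathbb P(Z\in E,\ Z'\in E)\ \le\ \Lambda_\theta(\gamma(E))\ \le\ \gamma(E)^q. \tag{4}$$
The first inequality is Borell's theorem [Bo]. The second is Nelson's inequality $\mathbb E f(Z)f(Z')\le\|f\|^2_{L^{1+\cos\theta}(\gamma)}$ [Nel], applied to the indicator of a half-space. At $\theta=\pi/2$ both are equalities, by independence. The function $\Lambda_\theta$ is continuous on $[0,1]$.

The following fact is known [B2]. We include its short proof.

**Lemma 1.** *For a Borel action of $G$ with a quasi-invariant $\sigma$-finite measure, every Borel set $B$ that is invariant modulo null sets agrees almost everywhere with a strictly invariant Borel set.*

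*Proof.* The function $b_n(x)=\int_{G(n)}1_B(gx)\,dg$ is Borel and strictly $G(n)$-invariant. By Fubini's theorem it equals $1_B$ almost everywhere. The set $\{x:b_n(x)\to1\}$ is as required. ∎

## 3. Proof of Theorem A

Fix $\theta\in(0,\pi/2]$, and let $q$ be as in (4).

### Step 1. Averages

Let $P_n=\int_{G(n)}\pi(g)\,dg$. This is the orthogonal projection onto the $G(n)$-invariant vectors. These projections decrease, so they converge strongly to the projection $P$ onto the $G$-invariant vectors. All of them preserve positivity.

Put $a_n=P_n1_A$. Then
$$0\le a_n\le1,\qquad \int a_n\,d\nu=\nu(A),\qquad a_n\to a\ \text{ in }L^2.$$
Hence $0\le a\le1$, and $\int a\,d\nu\le\nu(A)$ by Fatou's lemma. By Hölder's inequality,
$$\int|a_n-a|^q\,d\nu\le\|a_n-a\|_1^{2-q}\,\|a_n-a\|_2^{2(q-1)}\longrightarrow0. \tag{5}$$
Here we used that the $L^1$ norms are bounded and that $q>1$.

### Step 2. A Gaussian parametrization of the translates of $A$

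Let $y$ be an $n\times l$ matrix of rank $l$ over $\mathbb F$. Gram–Schmidt orthogonalization, with scalars acting on the right, gives a unique factorization
$$y=Q(y)T(y),$$
where $Q(y)$ has orthonormal columns and $T(y)$ is upper triangular with positive real diagonal. We use four standard properties.

- The map $Q$ is continuous.
- $Q(uy)=uQ(y)$ for $u\in U(n,\mathbb F)$.
- The first $m$ columns of $Q(y)$ are obtained by applying $Q$ to the first $m$ columns of $y$.
- $T(y)$ is the Cholesky factor of $y^*y$, and depends continuously on this positive definite matrix.

For $k$-tuples of matrices, all operations are performed componentwise.

Let $n\ge2m$. Let $\Omega_n=\prod_j\mathbb F_j^{n\times m}$, regarded as a real Euclidean space with its standard Gaussian measure $\gamma$. Almost every $z\in\Omega_n$ has full rank in each component. For such $z$ define
$$A_z=gA,\quad\text{where $g\in G(n)$ is any element whose first $m$ columns are $Q(z)$.}$$
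Two choices $g,g'$ satisfy $g^{-1}g'\in K_m$. So $A_z$ is well defined modulo null sets.

The map from the compact group $G(n)$ onto the space of tuples of orthonormal $m$-frames is a quotient map. Therefore $z\mapsto1_{A_z}$ is continuous into $L^1(\nu)$. It is also bounded. Since $L^1(\gamma;L^1(\nu))=L^1(\gamma\otimes\nu)$, there is a Borel set $E\subset\Omega_n\times X$ whose section over $z$ is $A_z$, modulo a null set, for $\gamma$-almost every $z$. Put
$$E^x=\{z:(z,x)\in E\}.$$

Under $\gamma$, the law of $Q(z)$ is $G(n)$-invariant. It is therefore the law of the first $m$ columns of a Haar distributed element of $G(n)$. Thus $\int1_{A_z}\,d\gamma(z)=P_n1_A$, that is,
$$\gamma(E^x)=a_n(x)\quad\text{for $\nu$-almost every }x.$$

Let $Z,W\in\Omega_n$ be independent with law $\gamma$, and let $Z'=Z\cos\theta+W\sin\theta$. Both $Z$ and $Z'$ have law $\gamma$. By Tonelli's theorem and (4),
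$$\mathbb E\,\nu(A_Z\cap A_{Z'})=\int\mathbb P(Z\in E^x,\ Z'\in E^x)\,d\nu(x)\le\int\Lambda_\theta(a_n)\,d\nu. \tag{6}$$

### Step 3. The noise converges to a rotation

We claim that
$$\lim_{n\to\infty}\mathbb E\,\nu(A_Z\cap A_{Z'})=\nu(A\cap r_\theta A). \tag{7}$$

Form the tuples of $n\times2m$ matrices
$$Y=(Z\ \ W),\qquad Y'=Yr_\theta.$$
Both are standard Gaussian, and almost surely of full rank. Their first $m$ columns are $Z$ and $Z'$ respectively. Put
$$s_n=T(Y)\,r_\theta\,T(Y')^{-1}.$$
Then $Q(Y')=Q(Y)s_n$. Since $Q(Y)$ and $Q(Y')$ have orthonormal columns, $s_n^*s_n=I$. Thus $s_n$ lies in $G(2m)$, a group that does not depend on $n$.

Choose $g\in G(n)$ whose first $2m$ columns are $Q(Y)$. Then the first $2m$ columns of $gs_n$ are $Q(Y')$. Hence $A_Z=gA$ and $A_{Z'}=gs_nA$. By invariance of $\nu$,
$$\nu(A_Z\cap A_{Z'})=\nu(A\cap s_nA).$$

Consider one component, and let $d=\dim_{\mathbb R}\mathbb F_j$. By the law of large numbers, $Y^*Y/(dn)\to I_{2m}$ in probability. Therefore $T(Y)/\sqrt{dn}\to I_{2m}$ in probability. The same holds for $Y'$. It follows that $s_n\to r_\theta$ in probability.

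The function $s\mapsto\nu(A\cap sA)=\langle1_A,\pi(s)1_A\rangle$ is bounded and continuous on $G(2m)$. This proves (7).

### Step 4. Conclusion

*Part 1.* Pass to a subsequence along which $a_n\to a$ almost everywhere. By (5), $\int a_n^q\,d\nu\to\int a^q\,d\nu<\infty$. Fatou's lemma, applied to the nonnegative functions $a_n^q-\Lambda_\theta(a_n)$, gives
$$\limsup\int\Lambda_\theta(a_n)\,d\nu\le\int\Lambda_\theta(a)\,d\nu\le\int a^q\,d\nu.$$
Together with (6) and (7), this proves (2). At $\theta=\pi/2$ we have $\Lambda_\theta(t)=t^2$, and (6) is an equality. Hence $\nu(A\cap r_{\pi/2}A)=\int a^2\,d\nu$.

*Part 2.* Since $a^q\le a$, inequality (2) gives
$$\nu(A\cap r_\theta A)\le\int a\,d\nu\le\nu(A).$$
As $\theta\to0$, the left side tends to $\nu(A)$ by strong continuity. So $\int a\,d\nu=\nu(A)$.

The set $A'=A\cap\{a=0\}$ is $K_m$-invariant and has finite measure. Since $P$ preserves positivity,
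$$\|P1_{A'}\|_2^2=\langle1_{A'},P1_{A'}\rangle\le\langle1_{A'},a\rangle=0.$$
Part 1, applied to $A'$, gives $\nu(A'\cap r_\theta A')=0$ for all $\theta\in(0,\pi/2]$. Letting $\theta\to0$ gives $\nu(A')=0$. The sets $\{a>1/l\}$, $l\ge1$, are $G$-invariant, have finite measure, and cover $A\setminus A'$.

*Part 3.* By part 2, some invariant set has finite positive measure. By ergodicity it is conull, so $\nu(X)<\infty$. Then $a$ is the constant $\nu(A)/\nu(X)$, and (2) gives
$$\nu(A\cap r_\theta A)\le\nu(A)\big(\nu(A)/\nu(X)\big)^{\tan^2(\theta/2)},$$
with equality at $\theta=\pi/2$. This is (3). ∎

We record one consequence of part 2. The functions $a_n$ and $a$ have the same integral, $a_n\to a$ in measure, and $(a-a_n)_+\le a$. By dominated convergence,
$$\|a_n-a\|_1=2\int(a-a_n)_+\,d\nu\longrightarrow0. \tag{8}$$

## 4. Proof of Theorem B

*Part 1.* Every cylinder is $K_m$-invariant for some $m$. If one has finite positive measure, then $\nu$ is finite by Theorem A(3). Conversely, if $\nu$ is finite, then $X$ itself is such a cylinder.

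Every open set is a countable union of cylinders. So an open set of finite positive measure contains a cylinder of finite positive measure. This gives the last assertion.

*Part 2.* We use the ergodic decomposition theorem for finite measures [B2]. It states that, for a Borel action of an increasing union of compact metrizable groups, the ergodic invariant probability measures form a Borel set $\mathcal E$, and every finite invariant measure is the barycentre of a unique finite measure on $\mathcal E$.

By Theorem A(2) and Lemma 1, $X$ has a countable partition into strictly invariant Borel sets $X_i$ of finite measure. One of these sets is the null remainder. The sets
$$\mathcal E_i=\{\eta\in\mathcal E:\eta(X_i)=1\}$$
form a Borel partition of $\mathcal E$. A measure $\tilde\nu$ on $\mathcal E$ has barycentre $\nu$ if and only if $\tilde\nu|_{\mathcal E_i}$ has barycentre $\nu|_{X_i}$ for every $i$. Existence and uniqueness now follow from the finite case. Moreover $\tilde\nu(\mathcal E_i)=\nu(X_i)<\infty$, so $\tilde\nu$ is $\sigma$-finite.

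Locally finite measures satisfy the hypothesis because $X$ has a countable base of open cylinders. ∎

## 5. Quasi-invariant measures

### Proof of Theorem C(1)

We use Maharam's extension [M]. Let $w_g=dg_*\mu/d\mu$. On $\hat X=X\times(0,\infty)$, with the measure $\hat\mu=\mu\otimes dt$, define
$$\hat g(x,t)=\big(gx,\ t\,w_g(gx)\big).$$
The chain rule $w_{gh}(y)=w_g(y)\,w_h(g^{-1}y)$ shows that $g\mapsto\hat g$ is a homomorphism modulo null sets. The change of variables $y=gx$, $t'=t\,w_g(y)$ shows that $\hat g$ preserves $\hat\mu$.

For a finite measure $\kappa\ll\mu$, let
$$D(\kappa)=\Big\{(x,t):\ t<\frac{d\kappa}{d\mu}(x)\Big\}.$$
The measure $1_{D(\kappa)}\hat\mu$ projects to $\kappa$ on $X$, and
$$\hat gD(\kappa)=D(g_*\kappa),\qquad \hat\mu\big(D(\kappa)\triangle D(\kappa')\big)=\|\kappa-\kappa'\|.$$

If $\kappa=\xi^2\mu$ with $\xi\in L^2(\mu)$, then $g_*\kappa=(\pi(g)\xi)^2\mu$. By the Cauchy–Schwarz inequality,
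$$\|g_*\kappa-\kappa\|\le2\|\xi\|_2\,\|\pi(g)\xi-\xi\|_2.$$
The sets $D(\kappa)$ include all rectangles $B\times(0,c)$, so their indicators span a dense subspace of $L^2(\hat\mu)$. The representation on $L^2(\hat\mu)$ is therefore strongly continuous on each $G(n)$. Thus $g\mapsto\hat g$ is a measure-preserving near action.

The set $A=D(\lambda)$ is $K_m$-invariant and has finite measure. Apply Theorem A to it, and let $\bar\lambda$ be the projection of $a\hat\mu$ to $X$. This measure is finite, $G$-invariant and absolutely continuous with respect to $\mu$.

Since $a>0$ almost everywhere on $A$, we have $1_A\hat\mu\ll a\hat\mu$. Projecting gives $\lambda\ll\bar\lambda$. Finally, $a_n\hat\mu$ projects to $\int_{G(n)}g_*\lambda\,dg$. So (8) gives convergence in total variation. ∎

### A fixed vector

The next two proofs use the usual Alaoglu–Birkhoff argument. Let $\xi_m$ be the unique vector of least norm in the closed convex hull of $\{\pi(g)1:g\in K_m\}$ in $L^2(\mu)$. It is nonnegative, and it is $K_m$-fixed by uniqueness. Thus $\xi_m^2\mu$ is a finite $K_m$-invariant measure. By Theorem C(1), there is a finite $G$-invariant measure $\bar\lambda_m$ with
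$$\xi_m^2\mu\ll\bar\lambda_m\ll\mu. \tag{9}$$

### Proof of Theorem C(2)

Suppose first that $\mu=f\eta$, where $\eta$ is an invariant probability measure. Given $\varepsilon>0$, choose a function $f'$ of finitely many coordinates with $\|f-f'\|_{L^1(\eta)}<\varepsilon$. For large $m$ the measure $f'\eta$ is $K_m$-invariant, and so $\delta_m\le2\varepsilon$. Hence $\delta_m\to0$.

Now suppose that $\delta_m<2$ for some $m$. For $g\in K_m$,
$$\langle\pi(g)1,1\rangle=\int\sqrt{w_g}\,d\mu\ge\int\min(1,w_g)\,d\mu=1-\tfrac12\|g_*\mu-\mu\|\ge1-\tfrac12\delta_m.$$
Thus $\langle\xi_m,1\rangle>0$, and $\bar\lambda_m\ne0$ by (9). The set $\{d\bar\lambda_m/d\mu>0\}$ is invariant and not null, so it is conull. Hence $\mu$ is equivalent to the normalization of $\bar\lambda_m$. ∎

### Proof of Theorem D

Replacing the measure by an equivalent one changes $\pi$ only by a unitary equivalence. So assume that $\mu$ is a probability measure.

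Every neighbourhood of the identity in $\bar G$ contains $K_m$ for large $m$. Therefore
$$\|\xi_m-1\|_2\le\sup_{g\in K_m}\|\pi(g)1-1\|_2\longrightarrow0.$$
In particular $\mu\{\xi_m=0\}\to0$. Choose $c_m>0$ such that $\eta=\sum_mc_m\bar\lambda_m$ is a probability measure. Then $\eta$ is $G$-invariant and $\eta\ll\mu$.

If $\eta(B)=0$, then (9) gives $\mu(B)\le\mu\{\xi_m=0\}$ for every $m$, so $\mu(B)=0$. Thus $\eta$ is equivalent to $\mu$.

The vector $(d\eta/d\mu)^{1/2}$ is fixed by $G$. Since $G$ is dense in $\bar G$, it is fixed by $\bar G$. Hence $\eta$ is $\bar G$-invariant. ∎

**Remarks.** For $O(\ell^2)$ and $U(\ell^2)$ the continuity assumption in Theorem D can be omitted, because every homomorphism from these groups to a separable topological group is continuous [T1].

For the same two groups, Theorem D implies the result of [AP] quoted in §1.1. Indeed, by [GTW], an invariant probability measure for a Borel action of either group is carried by the fixed points.

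## 6. Proof of Theorem E

### Part 1

After shrinking $S$, we may assume that both $S$ and $\mathbb N\setminus S$ are infinite.

Under the GUE law on $H$, the entries $h_{ij}$, $i\le j$, are independent. They are standard real Gaussian on the diagonal, and circular complex Gaussian with $\mathbb E|h_{ij}|^2=1$ off it. This law is $U(\infty)$-invariant.

For $n\ge0$ let $S_n=\{i\in S:i>n\}$. Let $\gamma_n$ be the product measure obtained from the GUE law by replacing the law of each $h_{ii}$, $i\in S_n$, with the standard Gaussian law conditioned to be positive. Put
$$\nu_n=2^{|S\cap[1,n]|}\,\gamma_n,\qquad B_n=\{h:h_{ii}>0\text{ for all }i\in S_n\}.$$
Then $B_n\subset B_{n+1}$ and $\nu_{n+1}|_{B_n}=\nu_n$. The increasing limit $\nu=\lim_n\nu_n$ is therefore a measure carried by $\bigcup_nB_n$, with
$$\nu(B_n)=2^{|S\cap[1,n]|}.$$
So $\nu$ is infinite and $\sigma$-finite, and $\nu(B_0)=1$. The set $B_0$ depends only on the entries $h_{ii}$, $i\in S$.

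*Invariance.* The group $U(n)$ fixes the entries $h_{ij}$ with $i,j>n$, and transforms the other entries among themselves. Under $\gamma_n$, these other entries are independent of the fixed ones and have their GUE law. Hence $\gamma_n$ is $U(n)$-invariant. It follows that $\nu$ is $U(\infty)$-invariant.

*Ergodicity.* We use the Hewitt–Savage argument. Let $F$ be an invariant Borel set, and let $C$ be a cylinder. Since $S_n$ and its complement are infinite, some finitely supported permutation $\sigma$ preserves $S_n$ and moves the indices involved in $C$ to a disjoint set of indices. Conjugation by $\sigma$ preserves $\gamma_n$ and $F$, and the events $C$ and $\sigma C$ are independent. Hence
$$|\gamma_n(F)-\gamma_n(C)^2|=|\gamma_n(F\cap\sigma F)-\gamma_n(C\cap\sigma C)|\le2\gamma_n(F\triangle C).$$
Approximating $F$ by cylinders gives $\gamma_n(F)\in\{0,1\}$. Since $\gamma_0\ll\gamma_n$, this value equals $\gamma_0(F)$ for every $n$. So $F$ is $\nu$-null or $\nu$-conull.

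### Part 2

Counting measure on the $U(\infty)$-orbit of $e_1e_1^*\in H$ is invariant and infinite, and every strictly invariant set is null or conull. The cylinder $\{h_{11}=1\}$ meets this orbit in exactly one point.

For the symmetric group, take counting measure on $\{e_1,e_2,\dots\}\subset\mathbb R^{\mathbb N}$. It is $\sigma$-finite, invariant, ergodic and infinite. The cylinder $\{x_1=1\}$ has measure $1$.

### Part 3

Let $G=O(\infty)$, and let $\nu$ be a positive multiple of the standard Gaussian measure on $\mathbb R^{\mathbb N}$. It is ergodic by the Hewitt–Savage law. For $m=1$ and $A=\{x_1\le c\}$ we have $a=\Phi(c)$. The first inequality in (2) is then an equality, by the definition of $\Lambda_\theta$.

For the exponent, let $\nu$ be the law on $H$ of $h=xx^*$, where the $x_i$ are independent with density $\pi^{-1}e^{-|x_i|^2}$ on $\mathbb C$. This is an ergodic invariant probability measure. Take $m=1$ and $A=\{h_{11}>t^2\}$, so that $\nu(A)=e^{-t^2}$.

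In terms of $(x_1,x_2)\in\mathbb C^2$, the event $A\cap r_\theta A$ is
$$|x_1|>t,\qquad|x_1\cos\theta+x_2\sin\theta|>t.$$
Both linear forms have norm $1$, and both equal $t+1$ at the point
$$\frac{t+1}{\cos(\theta/2)}\Big(\cos\frac\theta2,\ \sin\frac\theta2\Big).$$
So the event contains the open unit ball about this point. As $t\to\infty$, this gives
$$\nu(A\cap r_\theta A)\ge\exp\big(-t^2(1+\tan^2(\theta/2)+o(1))\big).$$
If $0\le c<\cot^2(\theta/2)$, then
$$\nu(A)\left(\frac{\nu(A)}{\nu(A\cap r_\theta A)}\right)^{c}\le\exp\big(t^2(c\tan^2(\theta/2)-1+o(1))\big)\longrightarrow0.$$
Since $\nu(H)=1$, inequality (3) fails with exponent $c$. ∎
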